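# A short proof of Reiris's cubic volume growth theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiris proved that a complete metric on $\mathbb R^3$ minus a ball, with nonnegative Ricci curvature and quadratic curvature decay, has cubic volume growth. We give a short proof that uses neither the structure theory of collapsed manifolds nor the theory of Seifert and irreducible three-manifolds. It also gives a lower bound for the volume ratio, of optimal order in the decay constant.

## 1. Introduction

Let $K$ be the closed unit ball of $\mathbb R^3$, and let $g$ be a smooth complete metric on $\mathbb R^3\setminus\operatorname{int}K$. Extend $g$ smoothly over $K$ in any way, and put
$$r=d(\cdot,K),\qquad V(s)=\operatorname{Vol}\{0<r<s\}.$$

**Theorem.** *Suppose that $0\le \operatorname{Ric}\le\Lambda r^{-2}g$ outside $K$. Then $\theta=\lim_{s\to\infty}V(s)/s^3$ exists, is finite, and satisfies*
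$$\theta\ \ge\ \frac{c_0}{1+\Lambda},$$
*where $c_0>0$ is a universal constant.*

Since $r\le d(0,\cdot)\le r+\text{const}$, this contains Theorem 1 of Reiris [Re], which asserts that the limit exists and is positive. The order in $\Lambda$ is optimal: the cone $dt^2+(1+\Lambda)^{-1}t^2g_{S^2}$, $t\ge1$, satisfies the hypothesis and has $\theta=4\pi/(3(1+\Lambda))$.

### Previous results

The original proof is the only proof of the full theorem known to me. It adapts Cheeger–Gromov–Fukaya collapse theory to manifolds with boundary and builds a compatible decomposition of the end into fibred pieces. It then excludes certain solid tori by an iterated limit argument, and concludes by gluing irreducible manifolds along incompressible tori.

More is known when the *sectional* curvature is nonnegative on all of $\mathbb R^3$. Chan, Lee and Li [CLL] showed that quadratic decay on average then suffices; see also Hu [Hu] and, in higher dimensions, Chan and Lee [CL]. These results rest on convexity of Busemann functions, which is not available here. Examples of Lott and Shen [LS] show that quadratic curvature decay alone is not enough.

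### What is new

The contribution is the proof, and the lower bound for $\theta$ is a by-product. The two curvature hypotheses are used separately, in two independent lemmas.

* **Lemma 1** uses only $\operatorname{Ric}\ge0$. A short loop based on a ray, beyond a compact domain, is contractible outside that domain.
* **Lemma 2** uses only small curvature and small volume. Near a distance sphere there is a torus, and at the point where the ray crosses it there is a short nonseparating loop.

If $\theta$ were too small, these tori would bound domains $\Omega_0\subset\Omega_1\subset\cdots$ exhausting $\mathbb R^3$. The short loop on $\partial\Omega_j$ dies outside, so it generates $H_1(\Omega_j)\cong\mathbb Z$. It also slides along the ray into $\Omega_{j-1}$. Hence the generator of $H_1(\Omega_0)$ never dies, which is absurd in $\mathbb R^3$.

The plan of exhausting by tori and following short curves between scales comes from [Re]. Lemma 1 localizes Sormani's "loops to infinity" argument [So], using the Busemann function method of Cheeger and Gromoll [CG1]; compare Cai [Cai]. Cutting along hypersurfaces of controlled curvature goes back to Cheeger and Gromov [CG2]; see also [LS]. The Bochner estimate for level sets is of the kind used in [SZ] and [St].

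### Tools and conventions

We use textbook comparison geometry and linear elliptic theory, including the following three facts.

**(A) Calabi's maximum principle** [Ca]. Call a continuous function *subharmonic* if at each point, and for each $\eta>0$, it is touched from below by a smooth local function whose Laplacian at that point is at least $-\eta$. A subharmonic function is constant near any interior maximum.

**(B) Klingenberg's lemma** [dC, Ch. 13]. In a closed manifold, suppose that the injectivity radius at $p$ is smaller than the conjugate radius at $p$. Then there is a simple geodesic loop at $p$ of length $2\operatorname{inj}(p)$, smooth except possibly at $p$.

**(C) Almost Euclidean charts.** Let $(M_i,g_i,x_i)$ be complete pointed three-manifolds with $\sup_{B(x_i,L)}|\sec|\to0$ for every $L$, and fix $\alpha\in(0,1)$. Along a subsequence there are $L_i\to\infty$ and local diffeomorphisms
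$$\Phi_i:\{y\in\mathbb R^3:|y|<L_i\}\to M_i,\qquad \Phi_i(0)=x_i,$$
such that $\Phi_i^*g_i$ tends to the Euclidean metric in $C^{1,\alpha}_{\rm loc}$.

The maps $\Phi_i$ need not be injective. Fact (C) is the ordinary, noncollapsed $C^{1,\alpha}$ compactness theorem ([JK], [Pe, Ch. 11]) applied to the metrics $\exp_{x_i}^*g_i$. By Rauch's theorem these converge locally uniformly to the Euclidean metric. This identifies the limit and, by [CGT], bounds their injectivity radii from below.

Fix a unit-speed geodesic ray $\gamma:[0,\infty)\to\mathbb R^3$ with
$$r(\gamma(s))=s .$$
It is obtained as a limit of shortest geodesics from $K$ to points tending to infinity. The sets $\{r\le s\}$ are compact and connected.

A closed connected surface $T\subset\mathbb R^3$ is orientable. It is the common boundary of a compact connected region $\Omega$, its *inside*, and a closed unbounded connected region $W$, its *outside*. Homology has integer coefficients.

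## 2. Short loops on the ray die outside

**Lemma 1.** *Let $W$ be the outside of a closed connected surface contained in $\{r\le R\}$, and suppose that $\operatorname{Ric}\ge0$ on $W$. If $s>R$, then every loop in $W$ based at $\gamma(s)$ of length $\ell<2(s-R)$ is contractible in $W$.*

**Proof.** Let $\widetilde W$ be the universal cover of $W$, with its path distance $d$. It is complete and locally compact, so closed balls are compact and shortest paths exist. The lift of $r$, still denoted by $r$, is $1$-Lipschitz.

Suppose that the loop is not contractible. Then it lifts to a path with distinct endpoints. Lift $\gamma|_{[s,\infty)}\subset W$ from these two endpoints to get $\gamma_1$ and $\gamma_2$, and set
$$b_k(x)=\lim_{t\to\infty}\big(t-d(x,\gamma_k(t))\big),\qquad h=b_1+b_2 .$$
The expression in the limit is nondecreasing in $t$ and at most $r(x)$. Thus $b_k$ is $1$-Lipschitz, $b_k\le r$, and $b_k(\gamma_k(s))=s$. Consequently
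$$h\le 2R\ \text{ on }\partial\widetilde W,\qquad h(\gamma_1(s))\ge 2s-\ell>2R. \tag{1}$$

Let $y$ be a limit of points lying on shortest paths from $x$ to $\gamma_k(t_n)$, where $t_n\to\infty$. Then
$$b_k(y)=b_k(x)+d(x,y),\qquad\text{and hence}\qquad h(y)\ge h(x), \tag{2}$$
because the other summand of $h$ is $1$-Lipschitz.

*The function $h$ attains its maximum.* Let $E\subset\operatorname{int}W$ be the complement of a large open coordinate ball. Since $E$ is simply connected, its preimage in $\widetilde W$ is a disjoint union of copies of $E$, each bounded by a compact sphere. The points $\gamma_1(t)$ and $\gamma_2(t)$ are distinct and have the same projection. So for large $t$ they lie in different copies $E_1$ and $E_2$.

Any point $x$ lies outside at least one of these copies, say $E_k$. Shortest paths from $x$ to $\gamma_k(t)$ then cross $\partial E_k$ for large $t$. By (2), $h(x)\le\max_{\partial E_k}h$. Thus $h$ attains its maximum on the compact set $\partial E_1\cup\partial E_2$.

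*The function $h$ is subharmonic on $\{h>2R\}$.* Suppose that $h(x)>2R$, and fix $k$. Shortest paths from $x$ to $\gamma_k(t)$ subconverge to a ray $\sigma$. By (2) we have $h>2R$ along $\sigma$. By (1), $\sigma$ therefore avoids the boundary and is a Riemannian geodesic.

Since $\sigma$ is a ray, $x$ and $\sigma(t)$ are not conjugate along it. The lengths of nearby geodesics issuing from $\sigma(t)$ define a smooth function $d_t\ge d(\cdot,\sigma(t))$ near $x$, with $d_t(x)=t$. Laplacian comparison along $\sigma$ gives $\Delta d_t(x)\le2/t$. By (2), the function $b_k(x)+t-d_t$ touches $b_k$ from below at $x$. As $t$ is arbitrary, each $b_k$, and hence $h$, is subharmonic on $\{h>2R\}$.

By (1) and (A), the set where $h$ is maximal is open. It is also closed and nonempty, so $h$ is constant. This contradicts (1). ∎

## 3. A torus with a short loop on the ray

**Lemma 2.** *There is a universal $\varepsilon\in(0,\frac1{100})$ with the following property. Let $g$ be any complete metric on $\mathbb R^3$, with $r$ and $\gamma$ as above. Suppose that*
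$$s\ge1/\varepsilon,\qquad |\sec|\le\varepsilon\ \text{ on }\{r\ge s/2\},\qquad \operatorname{Vol}\{|r-s|<5\}\le\varepsilon .$$
*Then there is an embedded torus $T\subset\{|r-s|<4\}$, with inside $\Omega$ and outside $W$, such that:*

1. *$\Omega$ contains $\{r\le s-4\}$.*
2. *Some nonseparating simple closed curve $c\subset T$ is freely homotopic in $\Omega$ to a loop $c_-$ through $\gamma(s-13)$, and in $W$ to a loop $c_+$ through $\gamma(s+13)$. Both $c_-$ and $c_+$ have length less than $1$.*

**Proof.** Take any sequence of data satisfying the hypotheses with $\varepsilon=\varepsilon_i\to0$. It suffices to prove the conclusion for all large $i$ along a subsequence. We mostly omit the index $i$. Constants $C$ are independent of $i$.

**Step 1: smoothing the distance function.** Fix a smooth, odd, nondecreasing function $\psi$ with $\psi=1$ on $[1,\infty)$. Choose a smooth function $\rho$ with $|\rho-(r-s)|\le\varepsilon$ and $|\nabla\rho|\le2$. On a coordinate ball containing $\{r\le2s\}$, solve
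$$f-\Delta f=\psi(\rho) \tag{3}$$
with zero boundary values. The solution is smooth, and $|f|\le1$ by the maximum principle.

Given any points $x_i$ in the shells $\{|r-s|\le5\}$, pull everything back by the maps $\Phi_i$ of (C). Along a subsequence, $\rho$ converges locally uniformly to a $1$-Lipschitz function $\rho_\infty$ on Euclidean space. Interior Schauder estimates bound $f$ in $C^{2,\alpha}_{\rm loc}$. So $f$ subconverges in $C^2_{\rm loc}$ to the unique bounded solution of $f_\infty-\Delta f_\infty=\psi(\rho_\infty)$, namely
$$f_\infty=G*\psi(\rho_\infty),\qquad G(y)=\frac{e^{-|y|}}{4\pi|y|},\qquad \int_{\mathbb R^3}G=1 .$$
This has three consequences.

**(a)** *On $\{|r-s|\le5\}$ we have $|\nabla f|+|\nabla^2f|+|\nabla\Delta f|\le C$.*

The first two terms are bounded because the points $x_i$ were arbitrary. The third is then bounded by (3).

**(b)** *For large $i$, we have $|f|>\frac12$ on $\{|r-s|=4\}$.*

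Indeed, if $r(x_i)=s\pm4$, then $\psi(\rho_\infty)=\pm1$ on $\{|y|\le3\}$. Since $\int_{|y|>3}G=4e^{-3}<\frac15$, we get $|f_\infty(0)|>\frac35$.

**(c)** *For $x_i=\gamma(s)$, after a rotation, the lifts of $t\mapsto\gamma(s+t)$ converge in $C^1_{\rm loc}$ to $t\mapsto te_3$. Moreover $f_\infty(y)=F(y_3)$, where $F(0)=0$ and $F'>0$ everywhere.*

Indeed, the lifts are unit-speed geodesics through $0$, so they subconverge to a line, which we take to be $te_3$. Then $\rho_\infty(te_3)=t$ for all $t\in\mathbb R$, and so
$$t-|y-te_3|\ \le\ \rho_\infty(y)\ \le\ -t+|y+te_3| .$$
Letting $t\to\infty$ gives $\rho_\infty(y)=y_3$. Therefore $F(t)=\int G(y)\psi(t-y_3)\,dy$, which is odd and has positive derivative.

From now on we work along the subsequence of (c).

**Step 2: a level set contains a torus.** Let $A$ be the second fundamental form of the level sets of $f$, with $A=0$ at critical points. For $\eta>0$ put $q=(|\nabla f|^2+\eta)^{1/2}$. On $\{|r-s|\le5\}$, Bochner's formula and (a) give
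$$
\begin{aligned}
q\,\Delta q&=|\nabla^2f|^2-|\nabla q|^2+\langle\nabla f,\nabla\Delta f\rangle+\operatorname{Ric}(\nabla f,\nabla f)\\
&\ge|\nabla f|^2|A|^2-Cq .
\end{aligned}
$$
To see the inequality at a regular point, put $\nu=\nabla f/|\nabla f|$. Then $|\nabla q|\le|\nabla^2f(\nu,\cdot)|$, while the restriction of $\nabla^2f$ to $\nu^\perp$ is $|\nabla f|A$. At a critical point, $\nabla q=0$.

Divide by $q$ and integrate against the Lipschitz cutoff $\phi=\min\{1,(5-|r-s|)_+\}$. Since $|\nabla q|\le C$,
$$\int\phi\,\frac{|\nabla f|^2|A|^2}{q}\ \le\ \int\big(C\phi-\langle\nabla\phi,\nabla q\rangle\big)\ \le\ C\varepsilon .$$
Let $\eta\to0$, and write $\Sigma_z=\{f=z\}\cap\{|r-s|<4\}$. The coarea formula gives
$$\int_{\mathbb R}\Big(\int_{\Sigma_z}(1+|A|^2)\Big)dz=\int_{\{|r-s|<4\}}|\nabla f|\,(1+|A|^2)\ \le\ C\varepsilon .$$
By Sard's theorem there is a regular value $z\in(0,\sqrt\varepsilon)$ with $\int_{\Sigma_z}(1+|A|^2)\le C\sqrt\varepsilon$.

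By (b), $\Sigma_z$ is a closed surface. By (c), $\gamma$ meets it at exactly one point $p$, transversally, and $d(p,\gamma(s))\to0$. Let $T$ be the component of $\Sigma_z$ through $p$, and let $\kappa$ be its Gauss curvature. The Gauss equation gives $|\kappa|\le\varepsilon+|A|^2$, so
$$\operatorname{Area}(T)+\int_T|\kappa|\ \longrightarrow\ 0. \tag{4}$$
By Gauss–Bonnet, $T$ is a torus for large $i$.

The ray crosses $T$ once and tends to infinity, so it starts inside $T$. The connected set $\{r\le s-4\}$ contains $\gamma(0)$ and misses $T$, so it lies in $\Omega$. This proves assertion 1.

**Step 3: the short loop.** By (c), we have $|\nabla f|\ge1/C$ on $B(\gamma(s),2)$. Hence $|A|\le C$ and $|\kappa|\le C$ on the intrinsic unit ball of $T$ about $p$.

Rauch's theorem now gives an $a_0>0$, independent of $i$, with two properties. The conjugate radius of $T$ at $p$ exceeds $a_0$. Also, for $a\le\min\{a_0,\operatorname{inj}_T(p)\}$, the disc of radius $a$ about $p$ has area at least $a^2$. By (4), it follows that $\operatorname{inj}_T(p)\to0$. So (B) provides a simple geodesic loop $c$ of $T$, based at $p$, whose length tends to $0$.

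If $c$ separated the torus $T$, it would bound a disc $D$ with geodesic boundary and at most one corner. Gauss–Bonnet would give $\int_D\kappa\ge\pi$, contrary to (4). Thus $c$ is nonseparating.

**Step 4: sliding the loop.** Move $c$ by the flow of $\nu=\nabla f/|\nabla f|$ for times $t\in[-13,13]$. In the chart of (c), $\nu\to e_3$ in $C^1_{\rm loc}$, and $c$ lifts to a path that shrinks to the origin and whose length tends to $0$. So the flow is defined for these times. At times $\pm13$ it gives loops of length $o(1)$, at distance $o(1)$ from $\gamma(s\pm13)$.

Since $f$ increases strictly along the flow, the moving loop meets $T$ only at time $0$. The points $\gamma(s-13)\in\Omega$ and $\gamma(s+13)\in W$ are at distance at least $9$ from $T$. Hence the loop lies in $\Omega$ for $t\le0$ and in $W$ for $t\ge0$. Join the two final loops to $\gamma(s\pm13)$ by short segments, traversed in both directions. This gives $c_\pm$ and proves assertion 2. ∎

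## 4. Proof of the theorem

**The limit exists.** Let $J(x,t)$ be the Jacobian of the outward normal exponential map of $\partial K$, set equal to $0$ from the cut distance on. Before the cut distance, $\sqrt J$ is concave in $t$ because $\operatorname{Ric}\ge0$, and $J(x,0)=1$. Hence $J(x,t)/t^2$ is nonincreasing in $t$. So $t^{-2}\int_{\partial K}J(x,t)\,dx$ has a finite limit $3\theta\ge0$. Since $V(s)=\int_0^s\int_{\partial K}J\,dx\,dt$, we get $V(s)/s^3\to\theta$.

**Tori at all large scales.** Take $\varepsilon$ from Lemma 2 and put $\delta=\varepsilon/(2\sqrt{1+\Lambda})$. We claim that
$$\theta\ \ge\ \varepsilon\delta^2/31 .$$
This is the theorem, with $c_0=\varepsilon^3/124$. Suppose that the claim is false.

For an orthonormal frame in dimension three,
$$2\sec(e_1,e_2)=\operatorname{Ric}_{11}+\operatorname{Ric}_{22}-\operatorname{Ric}_{33},$$
so $|\sec|\le\Lambda r^{-2}$. Consider the rescaled metric $(\delta s)^{-2}g$. The radius $s$ becomes $1/\delta\ge1/\varepsilon$. The curvature bound on $\{r\ge s/2\}$ becomes $4\Lambda\delta^2\le\varepsilon$. As $s\to\infty$, the rescaled volume of $\{|r-s|<5\delta s\}$ tends to
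$$\theta\,\frac{(1+5\delta)^3-(1-5\delta)^3}{\delta^3}\ \le\ \frac{31\,\theta}{\delta^2}\ <\ \varepsilon .$$
So Lemma 2 applies for every large $s$. In terms of $g$, it gives a torus $T_s$, with inside $\Omega_s$ and outside $W_s$, such that
$$T_s\subset\{|r-s|<4\delta s\},\qquad \{r\le(1-4\delta)s\}\subset\Omega_s . \tag{5}$$
It also gives a curve $c\subset T_s$ and loops $c_\pm$ through $\gamma((1\pm13\delta)s)$, of length less than $\delta s$.

**The loop $c_-$ generates $H_1(\Omega_s)\cong\mathbb Z$.** By the Mayer–Vietoris sequence of $\mathbb R^3=\Omega_s\cup W_s$, the inclusions induce an isomorphism
$$\mathbb Z^2\cong H_1(T_s)\ \longrightarrow\ H_1(\Omega_s)\oplus H_1(W_s).$$
The two summands have equal rank by Alexander duality, so each is $\mathbb Z$.

The class $[c]\in H_1(T_s)$ is primitive, because $c$ is simple and nonseparating. Its image in $H_1(W_s)$ is $[c_+]$, which vanishes by Lemma 1 with $R=(1+4\delta)s$. Therefore its image $[c_-]$ generates $H_1(\Omega_s)$.

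**The contradiction.** Let $s$ be large, and put $s'=(1-8\delta)s$. By (5),
$$T_{s'}\subset\{r<(1-4\delta)s\}\subset\operatorname{int}\Omega_s .$$
Thus the connected unbounded set $W_s$ misses $T_{s'}$, and so $\Omega_{s'}\subset\Omega_s$. Again by (5),
$$c_-\subset\{r\le(1-12\delta)s\}\subset\{r\le(1-4\delta)s'\}\subset\Omega_{s'} .$$
Hence the map $H_1(\Omega_{s'})\to H_1(\Omega_s)$ is onto.

Fix a large $s_0$ and put $s_j=(1-8\delta)^{-j}s_0$. By composition,
$$H_1(\Omega_{s_0})\longrightarrow H_1(\Omega_{s_j})\cong\mathbb Z$$
is onto for every $j$. But $\Omega_{s_0}$ lies in a coordinate ball, and by (5) that ball lies in $\Omega_{s_j}$ for large $j$. For such $j$ the map is zero. This contradiction proves the theorem. ∎
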